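\documentclass[10pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{org}{Organization of the Paper}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curv}{curv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title[Almost non-negative curvature and circle symmetry]{Isosceles tetrahedra and almost non-negatively curved $4$-manifolds with circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey and Searle showed that a circle action on a closed, simply-connected
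$4$-manifold which preserves an almost non-negatively curved sequence of metrics
also preserves a metric of non-negative curvature. We give a short proof. In the
orbit space, any four isolated fixed points span an almost isosceles tetrahedron.
Five would therefore be almost equidistant, and the space of directions at a
fixed point is too small to allow this.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of Riemannian metrics $g_n$ on a closed manifold is \emph{almost
non-negatively curved} if the diameters are bounded and $\sec g_n\geq -1/n^2$.
An argument that works in non-negative curvature usually survives in this setting
if it ends in a strict inequality. It may well break down if it ends in the
discussion of an equality case. The classification of non-negatively curved
$4$-manifolds with circle symmetry is of the second kind, and Harvey and Searle
\cite{HS} needed a different argument to extend it. We give a simpler proof of
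their theorem, in the following uniform version.

\begin{mainthm}\label{main}
There is a constant $D>0$ with the following property. Let $M$ be a closed,
simply-connected $4$-manifold with a smooth, effective $S^1$ action. If $M$ has
an invariant metric with $\sec\geq-1$ and $\diam\leq D$, then it has an invariant
metric with $\sec\geq0$. In particular, this conclusion holds if $M$ has an
almost non-negatively curved sequence of invariant metrics.
\end{mainthm}

In non-negative curvature, Kleiner \cite{K} and Searle and Yang \cite{SY},
building on Hsiang and Kleiner \cite{HK}, proved that $\chi(M)\leq4$. The
equivariant classification is due to Galaz-Garc\'ia \cite{GG}, Grove and Wilking
\cite{GW}, and Galaz-Garc\'ia and Kerin \cite{GGK}. In almost non-negative
curvature, Bartel \cite{Ba} has recently given a second proof for $T^2$ actions,
which does not cover circle actions.

The main difficulty is to exclude five isolated fixed points, because for five
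points the angle count of Hsiang and Kleiner gives an equality. In \cite{HS} this
is done by passing to a Gromov--Hausdorff limit and distinguishing the ways in
which the points can cluster. Estimates for thin triangles and for the extents of
the spaces $S^3/S^1$ reduce the problem to semi-free actions, and the signature
then excludes these.

Lemma \ref{five} replaces all of this by one computation in the plane. Near
equality in the angle count says that any four of the points span a tetrahedron
whose face angles add up to nearly $\pi$ at each vertex. It is classical that a
tetrahedron with angle sums $\pi$ unfolds to a triangle and has equal opposite
edges. The unfolding is stable even when some edges are very short, so all ten
distances nearly agree. This would give four vectors in $\R^3$ at mutual angles
near $2\pi/3$, which is impossible by a definite margin. The lemma does not depend
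on the weights of the action, so it also applies to the covers of the orbit space
needed in the rest of the proof.

The use of these covers is not new. Counting singular points in a double branched
cover is the idea of Grove and Wilking, who also studied equality in the angle
count for four points \cite[Sections 2 and 4]{GW}. Gluing copies of the orbit
space along the boundary is taken from \cite{HS}. We use no result of \cite{HS},
and we finish with the same curvature-free classification theorems as the earlier
proofs.

\begin{proof}[Proof of Main Theorem \ref{main}]
Put $D=\min\{1/500,\delta/6\}$, where $\delta$ is the constant of Theorem
\ref{gromov}. Either all fixed points are isolated (Case 1), or the action fixes
a surface (Case 2). Propositions \ref{case1} and \ref{case2} show, in the
respective cases, that $\chi(M)\leq4$ and that the action extends to a smooth,
effective $T^2$ action. Theorem \ref{torus} then supplies the metric. For the
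last assertion, apply this to $g_n/n^2$ with $n$ large.
\end{proof}

The result of \cite{HS} for tori of higher rank follows at once.

\begin{corollary}
Let $T^k$, $k\geq1$, act effectively and isometrically on a closed,
simply-connected Riemannian $4$-manifold with $\sec\geq-1$ and $\diam\leq D$.
Then $k\leq2$, and the action preserves a metric with $\sec\geq0$.
\end{corollary}

\begin{proof}
The Euler characteristic is positive, so $T^k$ fixes a point and embeds in
$SO(4)$. Hence $k\leq2$. For $k=1$ use the Main Theorem. For $k=2$, any circle
subgroup gives $\chi\leq4$, and Theorem \ref{torus} applies.
\end{proof}

\begin{org}
Section \ref{s:prelim} states the results that we quote. Section \ref{s:small}
bounds the number of singular points in the orbit space and its covers. Sections
\ref{s:case1} and \ref{s:case2} apply this bound to Cases 1 and 2.
\end{org}

\section{Preliminaries}\label{s:prelim}

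\subsection{Transformation Groups}

Throughout, $S^1$ acts smoothly and effectively on a closed, simply-connected
$4$-manifold $M$, with orbit space $M^*$. Let $P\subset M^*$ be the set of
isolated fixed points and $E^*\subset M^*$ the set of orbits with finite,
non-trivial isotropy. Fintushel's description of $M^*$ \cite[Section 3]{F},
together with the Poincar\'e Conjecture, gives the following.

\begin{proposition}\cite{F}\label{orbit}
The space $M^*$ is homeomorphic to $S^3$ with $b\geq0$ open balls removed. The
fixed-point set corresponds to $P\sqcup\partial M^*$. The set $E^*$ is a finite
union of open arcs, each joining two distinct points of $P$.
\end{proposition}

We regard $G=P\cup E^*$ as a graph with vertex set $P$. At a vertex $p$ the action
is locally $(z_1,z_2)\mapsto(e^{is\theta}z_1,e^{it\theta}z_2)$, with coprime
\emph{weights} $s=s_p\geq1$ and $t=t_p\geq1$. One edge ends at $p$ for each weight
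greater than $1$. Thus a cycle in $G$ is a component of $G$, it has at least two
vertices, and all weights at these vertices are at least $2$. By the slice
theorem, a cycle is a locally flat knot.

The Euler characteristic of $M$ equals that of the fixed-point set \cite{Ko}, so
\begin{equation}\label{euler}
\chi(M)=|P|+2b.
\end{equation}
When $b=0$, the localization formula \cite{AB} for the class $1$ says that, for
suitable signs,
\begin{equation}\label{loc}
\sum_{p\in P}\pm\frac1{s_pt_p}=0.
\end{equation}

The next three theorems make no assumption on curvature.

\begin{theorem}\cite[Theorem C]{GW}\label{knot}
Let $c\subset S^3$ be a locally flat knot. If the double cover of $S^3$ branched
along $c$ has fundamental group of order at most $2$, then $c$ is unknotted.
\end{theorem}

\begin{theorem}\cite[Theorem 7.1]{F}\label{extend}
Suppose that $\chi(M)\leq4$. If $G$ contains no cycle, or if $b=0$ and $G$ is an
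unknotted cycle, then the action extends to a smooth, effective $T^2$ action.
\end{theorem}

Fintushel works with locally smooth actions. For the smooth statement see also
\cite[Sections 2 and 3]{GW} when $b=0$ and \cite[Theorem C]{GG} when $b>0$.

\begin{theorem}\cite{OR,GGK}\label{torus}
A closed, simply-connected $4$-manifold with $\chi\leq4$ and a smooth, effective
$T^2$ action is diffeomorphic to $S^4$, $\CP^2$, $S^2\times S^2$ or
$\CP^2\#\pm\CP^2$, and has a $T^2$-invariant metric with $\sec\geq0$.
\end{theorem}

\subsection{Alexandrov Spaces}

Our Alexandrov spaces are complete, but need not be compact; see \cite{BBI} for
background. A \emph{geodesic} is a shortest path, and $\Sigma_p$ is the space of
directions at $p$. If $\curv\geq-1$, each angle of a geodesic triangle is at
least the corresponding angle of the hyperbolic triangle with the same side
lengths. We will recognize Alexandrov spaces by the Riemannian case of Petrunin's
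globalization theorem.

\begin{theorem}\cite{P}\label{global}
Let $Y_0$ be a Riemannian manifold, not necessarily complete, with $\sec\geq-1$.
If any two points of $Y_0$ are joined by a shortest path, then the completion of
$Y_0$ is an Alexandrov space with $\curv\geq-1$.
\end{theorem}

We also need a special case of Gromov's bound on the first Betti number.

\begin{theorem}\cite[Theorem 5.21]{Gr}\label{gromov}
There is a $\delta>0$ such that every closed Riemannian $3$-manifold with
$\sec\geq-1$ and $\diam\leq\delta$ has $b_1\leq3$.
\end{theorem}

\section{Small points in almost non-negative curvature}\label{s:small}

Let $S^2(1/2)\subset\R^3$ be the sphere of radius $1/2$ about the origin, with its
intrinsic metric. Call a point $p$ of an Alexandrov space \emph{small} if there
is a $1$-Lipschitz map from $S^2(1/2)$ onto $\Sigma_p$.

\begin{lemma}\label{five}
An Alexandrov space with $\curv\geq-1$ does not contain five distinct small points
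at mutual distances at most $1/60$.
\end{lemma}

\begin{proof}
Suppose that $p_1,\dots,p_5$ are such points, and put $d_{ij}=\dist(p_i,p_j)$ and
$\eta=10^{-3}$. Let $\alpha^i_{jk}$ be the angle opposite the side $d_{jk}$ in the
Euclidean triangle with sides $d_{ij},d_{ik},d_{jk}$. The hyperbolic triangle with
these sides has angles no larger than the Euclidean ones. Its angle sum falls
short of $\pi$ by its area, which is at most $2\pi(\cosh\frac1{60}-1)<\eta$. So
corresponding angles differ by less than $\eta$. Join each pair of points by a
geodesic, and let $v_{ij}\in S^2(1/2)$ be a preimage of the direction at $p_i$ of
the geodesic to $p_j$. Angle comparison gives
\begin{equation}\label{angle}
\alpha^i_{jk}\leq\dist(v_{ij},v_{ik})+\eta.
\end{equation}
In particular $\alpha^i_{jk}<\pi$, so the Euclidean triangles are non-degenerate.
From now on we use only \eqref{angle}, so we may rescale to have $\max d_{ij}=1$.

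Consider $p_1,\dots,p_4$, and let $\omega_i$ be the sum of the three angles
$\alpha^i_{jk}$ with $j,k\leq4$. A triangle in $S^2(1/2)$ has perimeter at most
$\pi$, so $\omega_i\leq\pi+3\eta$. Since $\omega_1+\dots+\omega_4=4\pi$, it follows
that $|\omega_i-\pi|\leq9\eta$ for each $i$.

Now unfold the tetrahedron. Draw a triangle $a_1a_2a_3$ in $\R^2$ with
$|a_i-a_j|=d_{ij}$. For $\{i,j,k\}=\{1,2,3\}$, erect on the outside of $a_ja_k$ the
triangle $a_ja_kq_i$ with $|q_i-a_j|=d_{j4}$ and $|q_i-a_k|=d_{k4}$. The vectors
$q_j-a_i$ and $q_k-a_i$ both have length $d_{i4}\leq1$, and they differ by a
rotation through $\omega_i$. Their sum $e_i=q_j+q_k-2a_i$ therefore satisfies
\[
|e_i|=2d_{i4}\,|\cos(\omega_i/2)|\leq|\omega_i-\pi|\leq9\eta.
\]
The identity
\[
2(a_1-a_2)-2(a_3-q_1)=e_2+e_3-e_1
\]
now gives $|d_{12}-d_{34}|\leq27\eta/2$.

The numbering was arbitrary, so the same estimate holds for any two disjoint pairs
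in $\{1,\dots,5\}$. Two pairs that overlap are both disjoint from a third. Hence
every $d_{ij}$ lies between $1-27\eta=0.973$ and $1$. By \eqref{angle} and the law
of cosines,
\[
0\leq\cos\dist(v_{1j},v_{1k})\leq\cos\alpha^1_{jk}+\eta
\leq\frac{2-0.973^2}{2\cdot0.973^2}+\eta<0.56
\]
for $2\leq j<k\leq5$. The unit vectors $u_j=2v_{1j}\in\R^3$ make angles
$2\dist(v_{1j},v_{1k})$, so $\langle u_j,u_k\rangle<2\cdot0.56^2-1<-1/3$. Then
$|u_2+u_3+u_4+u_5|^2<4-12/3=0$, which is absurd.
\end{proof}

For the rest of the paper, $M$ carries an invariant metric with $\sec\geq-1$ and
$\diam\leq D$. Let $X$ be $M^*$ if $b=0$, and the double of $M^*$ along its
boundary if $b\geq1$. Then $X\cong S^3$ for $b\leq1$, while $\pi_1(X)$ is free of
rank $b-1$ for $b\geq2$. Let $W$ be either
\begin{itemize}
\item the space $X$ itself, or
\item when $b\leq1$, the double cover of $X$ branched along one cycle of
$G\subset M^*\subset X$.
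\end{itemize}
Let $Y$ be the universal cover of $W$. All these spaces carry the length metrics
lifted from $M^*$. We use the words \emph{vertex} and \emph{edge} also for the
lifts of the vertices and edges of $G$.

\begin{lemma}\label{cover}
The space $Y$ is an Alexandrov space with $\curv\geq-1$, and its vertices are
small. If $P=\emptyset$, then $X$ is a smooth Riemannian manifold with
$\sec\geq-1$.
\end{lemma}

\begin{proof}
By O'Neill's formula, the principal part of $M^*$ is Riemannian with $\sec\geq-1$.
Near a point of a fixed surface, $M$ is equivariantly a product $V\times B^2$, with
$S^1$ rotating the disk $B^2=\{(x_1,x_2)\}$. On the hypersurface $x_2=0$ the action
field is $x_1\partial_2$. The quotient metric therefore pulls back to the
restriction of $g-g(\partial_2,\cdot)^2/g(\partial_2,\partial_2)$, which is smooth
and positive definite across $x_1=0$. So $X$ is Riemannian along $\partial M^*$,
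with $\sec\geq-1$ by continuity. If $P=\emptyset$, then $G=\emptyset$, and the last
assertion follows.

Along an edge with isotropy $\Z_k$, the space $M^*$ is locally the quotient of a
Riemannian $3$-ball by a rotation of order $k\geq2$. The cone angle of $Y$ there is
$2\pi/k$, or $4\pi/k$ over the branch locus. If this angle is $2\pi$, then $Y$ is
locally the Riemannian ball itself. Remove from $Y$ the vertices and the edges of
angle less than $2\pi$. What remains is an open, dense Riemannian manifold $Y_0$
with $\sec\geq-1$.

For $y\in Y\setminus Y_0$, the exponential map (of $M$ at a vertex, of the $3$-ball
on an edge) identifies a neighborhood of $y$ with a neighborhood of the tip of the
Euclidean cone over a surface $\Sigma_y$. Short geodesics from $y$ are radial, and
lengths are distorted by a factor tending to $1$ at $y$. Hence angles at $y$ are
distances in $\Sigma_y$. On an edge, $\Sigma_y$ is the spherical suspension of a
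circle of length less than $2\pi$. At a vertex with weights $s,t$, write points of
$S^3$ as $(e^{i\beta}\cos r,e^{i\gamma}\sin r)$ and put $\phi=t\beta-s\gamma$. The
metric of $S^3/S^1$ is then
\[
dr^2+\frac{\ell^2\sin^2r\cos^2r}{s^2\cos^2r+t^2\sin^2r}\,d\phi^2,
\qquad r\in[0,\pi/2],\quad\phi\in\R/2\pi\Z,
\]
with $\ell=1$. This is $\Sigma_y$, unless $y$ lies over the branch locus. In that
case $\Sigma_y$ is given by the same formula with $\ell=2$, and $s,t\geq2$. In both
cases the metric is at most $dr^2+\sin^2r\cos^2r\,d\phi^2$, the metric of
$S^2(1/2)$. So $\Sigma_y$ is a $1$-Lipschitz image of $S^2(1/2)$.

As in \cite[Section 2]{GW}, we now check that $Y_0$ is convex. Suppose that a
geodesic with endpoints in $Y_0$ first leaves $Y_0$ at $y$. Its two directions at
$y$ are at distance $\pi$. At a vertex this is impossible, since
$\diam\Sigma_y\leq\pi/2$. On an edge the two directions must be the poles of the
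suspension, so the geodesic arrives along the edge, contrary to the choice of $y$.
Thus Theorem \ref{global} applies to $Y_0$, whose completion is $Y$.
\end{proof}

\begin{proposition}\label{count}
If $W$ has $N\geq1$ vertices, then $\pi_1(W)$ is finite and
$N\,|\pi_1(W)|\leq4$.
\end{proposition}

\begin{proof}
We must show that the set $S$ of vertices of $Y$ has at most four elements. Paths
in $M^*$ lift to $Y$, so every point of $Y$ lies within $D$ of $S$. If $S$ is split
into two non-empty parts, their closed $D$-neighborhoods cover the connected space
$Y$, and hence meet. So if $|S|\geq5$, we can choose five vertices in turn, each
after the first within $2D$ of an earlier one. Their mutual distances are at most
$8D<1/60$, contradicting Lemmas \ref{five} and \ref{cover}.
\end{proof}

\section{Case 1: All fixed points are isolated}\label{s:case1}

\begin{proposition}\label{case1}
If $b=0$, then $\chi(M)\leq4$ and the action extends to a smooth, effective $T^2$
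action.
\end{proposition}

\begin{proof}
Proposition \ref{count} with $W=M^*$ gives $\chi(M)=|P|\leq4$. By Theorem
\ref{extend}, it remains to show that any cycle $c\subset G$ is unknotted and equal
to $G$.

Suppose that $c$ contains $m\geq2$ vertices and misses $m'$. For the double cover
$W$ branched along $c$, Proposition \ref{count} gives
\[
(m+2m')\,|\pi_1(W)|\leq4.
\]
Thus $|\pi_1(W)|\leq2$, and $c$ is unknotted by Theorem \ref{knot}. If $m'>0$, then
$m=2$ and $m'=1$. The vertex off $c$ then lies on no edge, so it contributes $\pm1$
to the sum \eqref{loc}. Each of the other two vertices contributes at most $1/4$ in
absolute value, so the sum cannot vanish. Hence $m'=0$ and $G=c$.
\end{proof}

\section{Case 2: The circle fixes a surface}\label{s:case2}

\begin{proposition}\label{case2}
If $b\geq1$, then $\chi(M)\leq4$ and the action extends to a smooth, effective
$T^2$ action.
\end{proposition}

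\begin{proof}
By \eqref{euler} and Theorem \ref{extend}, it suffices to show that
$|P|+2b\leq4$ and that $G$ contains no cycle.

Suppose first that $P\neq\emptyset$. Proposition \ref{count} with $W=X$ gives
$2|P|\,|\pi_1(X)|\leq4$, so $b=1$ and $|P|\leq2$. A cycle in $G$ would contain two
of the four vertices of $X$. The double cover branched along it would have six
vertices, contradicting Proposition \ref{count}.

Suppose now that $P=\emptyset$. Then $G$ is empty, and by Lemma \ref{cover} the
double $X$ is a closed Riemannian $3$-manifold with $\sec\geq-1$. If $b\geq3$, take
a connected three-fold cover of $X$. Its fundamental group is free of rank
$3(b-2)+1\geq4$. It consists of six copies of $M^*$, so its diameter is at most
$6D\leq\delta$. This contradicts Theorem \ref{gromov}, and therefore $b\leq2$.
\end{proof}

\end{document}
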